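\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Sph}{\mathcal S}
\newcommand{\G}{\mathsf G}
\newcommand{\dd}{\,d\mathrm{vol}_g}
\newcommand{\rp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title[Orbit counts for the conformal Einstein-Dirac system]
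{A short proof of existence and orbit counts for the conformal Einstein-Dirac system on round spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the existence and multiplicity theorem of
K.~Xu, T.~Xu and M.~Yang for the conformal Einstein-Dirac system on
$S^m$, $m\geq3$, with coupling $1+\eps k$. It shows that their orbit
counts hold for every potential satisfying the Morse and degree
conditions, with no genericity assumption. The proof consists of one
application of the implicit function theorem, with the coupling
coefficient as parameter, and one Euler characteristic count on
$S^{m+1}$. Their theorems on separated potentials and on noncompactness
follow from the same reduction.
\end{abstract}
\maketitle

\section{Introduction}

Fix $m\geq3$ and give the unit sphere $S^m\subset\R^{m+1}$ its round
metric $g$ and its spin structure. The spinor bundle $\Sigma S^m$ has
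complex rank $N=2^{\lfloor m/2\rfloor}$, and $\rp{\cdot}{\cdot}$ denotes
its real inner product. Let $D_g$ be the Dirac operator, and put
\[
 L_g=-\Delta_g+\frac{m(m-2)}4,\qquad q=\frac2{m-2}.
\]
Given a potential $k\in C^2(S^m,\R)$ and a small $\eps\in\R$, the
conformal Einstein-Dirac system reads
\begin{equation}\label{system}
 \left\{\begin{aligned}
 &L_gv=\tfrac q2(1+\eps k)v^{q-1}|\psi|^2,\\
 &D_g\psi=(1+\eps k)v^q\psi,
 \end{aligned}\right.
 \qquad v>0,\quad \psi\in\Gamma(\Sigma S^m).
\end{equation}
Its solutions are the critical points of the energy $J_{\eps k}$, where
\begin{equation}\label{energy}
 J_b(v,\psi)=\frac12\int\Big(|\nabla v|^2+\frac{m(m-2)}4v^2
 +\rp{D_g\psi}{\psi}-(1+b)v^q|\psi|^2\Big).
\end{equation}
Unmarked integrals are taken over $(S^m,g)$.

The system with constant coupling was studied by Maalaoui and Martino in
dimensions three and four \cite{MM19,MM26}. Guidi, Maalaoui and Martino
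\cite{GMM} treated perturbed couplings on $S^3$. K.~Xu, T.~Xu and
M.~Yang \cite{XXY} then obtained existence and multiplicity in all
dimensions, building on work of Isobe \cite{Isobe13} and of Isobe and Xu
\cite{IX} on the spinorial Yamabe equation. Our aim is to simplify the
proof of their main theorem.

Following \cite{XXY}, denote by $\Kcal$ the class of
$k\in C^2(S^m,\R)$ such that
\begin{enumerate}
\item[(K1)] every critical point $x$ of $k$ is nondegenerate and has
$\Delta_gk(x)\neq0$;
\item[(K2)] with $\ind$ denoting the Morse index,
\[
 S(k):=\sum_{x\in\Crit(k),\ \Delta_gk(x)<0}(-1)^{\ind(k,x)}\neq(-1)^m.
\]
\end{enumerate}
Let $\omega_m$ be the volume of $S^m$ and $C_m=2^{-m}m^{m-1}(m-2)^2$.
The unit complex numbers act on $\psi$ and preserve \eqref{system}. So
do the unit quaternions when $m\equiv2,3,4\pmod 8$
\cite[Section~1.7]{Friedrich}. We treat both cases together by setting
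\[
 (\G,n)=(S^1,N),\qquad\text{or}\qquad
 (\G,n)=(S^3,N/2)\ \text{ if }m\equiv2,3,4\pmod8.
\]

\begin{theorem}[Existence and orbit counts]\label{main}
Let $m\geq3$ and $k\in\Kcal$. There is $\eps_0>0$ such that, for
$0<|\eps|<\eps_0$, system \eqref{system} has at least $n$ distinct
$\G$-orbits of classical solutions satisfying
\begin{equation}\label{conclusions}
 v>0,\qquad |\psi|>0,\qquad
 \int(1+\eps k)v^q|\psi|^2=C_m\omega_m+O(|\eps|).
\end{equation}
Either there are infinitely many such orbits, or $n$ of them have
pairwise different energies.
\end{theorem}

This contains \cite[Theorem~1.1]{XXY}, which gives one solution for
$k\in\Kcal$ and the orbit counts for $k\in\mathcal A\cap\Kcal$, with
$\mathcal A$ residual in $C^2(S^m,\R)$. Theorem~\ref{main} says that
$\mathcal A$ can be taken to be the whole space.

The proof in \cite{XXY} constructs the manifold of bubbles, identifies
its tangent spaces with the linearized kernels, and performs a normal
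reduction along it. It then computes the degree of the first-order term
through an analysis at infinity. Existence follows from an index
argument. Multiplicity requires in addition a transversality lemma and
a second reduction. We proceed differently in three respects.

First, we apply conformal maps to the coefficient and keep the fields
near a constant and a Killing spinor, under a center of mass
constraint. This scheme is due to Chang and Yang \cite{CY} for the
scalar curvature problem; see also Li \cite{Li}. It requires no bubbles
and no description of the kernel, and it gives an exact formula for the
reduced functional. Second, we regard the first-order term as a
function on the closed manifold $S^{m+1}$. Condition (K2) then says
that its critical points on the equator do not account for
$\chi(S^{m+1})$, and no estimate at infinity is needed. The two devices
involved, even extension in the scale and inversion, are known
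\cite{AGP,AM} and both occur in \cite[Section~4]{XXY}. Third, we apply
the cup product to a pair of sublevel sets, which gives existence and
multiplicity at once. This is the classical idea of relative cup-length
\cite{Chang,DGU,RSW}; see \cite{Isobe15} for a related use of the Conley
index in spinorial problems. From \cite{XXY} we retain the function
spaces, the factorization \eqref{factor}, and the Kazdan-Warner
variation for \eqref{system}. The calculations are included, and no
result of \cite{XXY} is assumed.

The same tools give \cite[Theorems~1.2 and~1.3]{XXY}, the former again
without genericity. Fix any $p_0\in S^m$ and identify
$S^m\setminus\{p_0\}$ with $\R^m$ by stereographic projection.

\begin{theorem}[Separated potentials]\label{separated}
Let $k_1,\dots,k_l\in\Kcal$ and $k=\sum_ik_i(\cdot-\xi_i)$, where the
points $\xi_i\in\R^m$ are sufficiently far apart. For all small
$\eps\neq0$, system \eqref{system} has $l$ disjoint families of $n$
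distinct $\G$-orbits of solutions satisfying \eqref{conclusions}.
Suppose also that $k_i=t_ih$, where the $t_i>0$ are distinct and
$h\in\Kcal$ attains its minimum at $p_0$. Then the families can be
chosen with disjoint energy ranges.
\end{theorem}

\begin{theorem}[Fixed-coefficient noncompactness]\label{noncompact}
There is $k\geq0$ in $C^2(S^m,\R)$, vanishing at $p_0$ together with its
first and second derivatives, such that for each small $\eps\neq0$
system \eqref{system} has classical solutions $(v_i,\psi_i)$ with the
following properties. Both $v_i$ and $|\psi_i|$ are positive, have
suprema tending to infinity, and tend to zero locally uniformly off
$p_0$. The measures $(1+\eps k)v_i^q|\psi_i|^2\dd$ converge weakly to
$C_m\omega_m\delta_{p_0}$. In $H^1\times H^{1/2}$ the sequence is
bounded, tends weakly to zero, and has no convergent subsequence. The
energies take infinitely many values and tend to $C_m\omega_m/(2(m-2))$.
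\end{theorem}

Section~\ref{sec:finite} contains the topological lemma and
Section~\ref{sec:reduction} the reduction. Theorem~\ref{main} is proved
in Section~\ref{sec:main}. Section~\ref{sec:further}, which is not
needed for that proof, derives Theorems~\ref{separated}
and~\ref{noncompact}.

\section{A finite-dimensional perturbation lemma}\label{sec:finite}

We use rational cohomology and write $h^c=\{h\leq c\}$. Let $h$ be a
$C^2$ function on a closed manifold, with regular values $c_-<c_+$ and
finitely many critical points in $h^{-1}[c_-,c_+]$. We need two
textbook facts \cite[Chapter~I, Section~4; Chapter~II, Section~3]{Chang}.
\begin{enumerate}
\item[(M1)] If these points $x$ are nondegenerate, then
$\chi(h^{c_+},h^{c_-})=\sum_x(-1)^{\ind(h,x)}$.
\item[(M2)] If they lie on $r$ levels, and $w$ is a class of positive
degree on the manifold, then the cup product with $w^r$ vanishes on
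$H^*(h^{c_+},h^{c_-})$.
\end{enumerate}
The second is the Lusternik-Schnirelmann principle. For $r=1$,
deformation and excision localize $H^*(h^{c_+},h^{c_-})$ to small balls
around the critical points, on which $w=0$. The exact sequence of a
triple gives the general case.

\begin{lemma}\label{finite}
Let $M$ and $Q$ be closed manifolds, and let $w\in H^*(Q)$ have positive
degree, with $w^{n-1}\neq0$. Let $T\in C^2(M)$ be smooth on an open set
$U$. Assume that the points of $Z=\Crit(T)\setminus U$ are nondegenerate
and that
\begin{equation}\label{defect}
 \sum_{x\in Z}(-1)^{\ind(T,x)}\neq\chi(M).
\end{equation}
Then there are a compact set $K\subset U$, an interval $I$, and
$\delta>0$ with the following property. Every $f\in C^2(U\times Q)$ with
$\|f-T\|_{C^1(K\times Q)}<\delta$ has, in $(K\times Q)\cap f^{-1}(I)$,
either infinitely many critical points or $n$ critical points with
distinct values. The interval $I$ meets the compact set
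$T(\Crit(T)\cap U)$ and can be chosen arbitrarily short.
\end{lemma}

\begin{proof}
By nondegeneracy, $Z$ is finite and $C=\Crit(T)\cap U$ is compact.
Choose $\theta\in C_c^\infty(U)$ equal to $1$ on an open set
$\Omega\supset C$, and put $K=\supp\theta$. For small $\sigma$, the
function $T_0=T+\sigma(1-\theta)$ has the same critical points as $T$,
because $dT\neq0$ on $\supp d\theta$. By Sard's theorem $T(C)$ has
measure zero. We can therefore fix such a $\sigma$ with
$T_0(Z)=T(Z)+\sigma$ disjoint from $T_0(C)=T(C)$.

Take regular values $c_0<\dots<c_r$ of $T_0$, with $c_0<\min T_0$ and
$c_r>\max T_0$, so closely spaced that no $[c_{j-1},c_j]$ meets both
$T_0(Z)$ and $T(C)$. The numbers $\chi(T_0^{c_j},T_0^{c_{j-1}})$ add up
to $\chi(M)$. By (M1), the intervals missing $T(C)$ contribute the left
side of \eqref{defect}. Hence one of the intervals, $I=[c_-,c_+]$, meets
$T(C)$, misses $T_0(Z)$, and satisfies $H^*(T_0^{c_+},T_0^{c_-})\neq0$.

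On $M\times Q$ put $h_s=T_0+s\theta(f-T)$, $0\leq s\leq1$. If $\delta$
is small, $c_\pm$ are regular values of every $h_s$. The flow of
$-(\partial_sh_s)\nabla h_s/|\nabla h_s|^2$, cut off away from these two
levels, is then an isotopy carrying $(T_0^{c_+},T_0^{c_-})\times Q$ to
$(h_1^{c_+},h_1^{c_-})$. By the K\"unneth formula, the cup product with
$w^{n-1}$ is nonzero on $H^*(h_1^{c_+},h_1^{c_-})$. By (M2),
$h_1^{-1}(I)$ contains infinitely many critical points of $h_1$, or
critical points on at least $n$ levels. Finally, $dT_0\neq0$ on the
compact set $T_0^{-1}(I)\setminus\Omega$. For small $\delta$ all these
critical points therefore lie in $\Omega\times Q$, where $h_1=f$.
\end{proof}

\section{The standard solutions and the reduction}\label{sec:reduction}

\subsection{Conformal transformations}

Let $F$ be an orientation-preserving conformal diffeomorphism of $S^m$,
with $F^*g=\kappa^2g$. It acts on fields by
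\[
 F^\sharp(v,\psi)=\big(\kappa^{(m-2)/2}\,v\circ F,\
 \kappa^{(m-1)/2}\beta_F\psi\big),
\]
where the fiberwise isometric pullback $\beta_F$ is defined up to sign
and commutes with $\G$. Under this action the measures $v^{mq}\dd$ and
$v^q|\psi|^2\dd$ are pulled back by $F$. Together with the conformal
covariance of $L_g$ and $D_g$ (see \cite[Section~1.3]{Ginoux} for the
latter), this gives
\begin{equation}\label{covariance}
 J_{b\circ F}\big(F^\sharp(v,\psi)\big)=J_b(v,\psi).
\end{equation}

Let $\Hcal=\ker(-\Delta_g-m)$ be the span of the coordinate functions.
We recall the polar decomposition of the M\"obius group: every $F$ as
above equals $R\circ\phi$, where $R$ is a rotation and $\phi$ is the
time-one map of $\nabla\ell$ for some $\ell\in\Hcal$. The conformal
vector fields form the direct sum of the Killing fields and
$\nabla\Hcal$.

For $z=(\lambda,\xi)\in\Pcal=(0,\infty)\times\R^m$, let $F_z$ be given
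by $y\mapsto\lambda y+\xi$ in stereographic coordinates. These maps form
a group of dimension $m+1$ containing no rotation other than the
identity. Its Lie algebra $\mathfrak a$ is therefore another complement
of the Killing fields. Call a continuous function $v>0$ \emph{balanced}
if $\int\ell v^{mq}=0$ for all $\ell\in\Hcal$.

\begin{lemma}\label{balanced}
Let $v$ be balanced.
\begin{enumerate}
\item[(a)] If $\ell\in\Hcal$ and $\int V(\ell)v^{mq}=0$ for all
$V\in\mathfrak a$, then $\ell=0$.
\item[(b)] If $F_z^\sharp v$ is balanced, then $F_z=\Id$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The integral also vanishes for a Killing field $V$, since then
$V(\ell)\in\Hcal$. So it vanishes for every conformal field. Taking
$V=\nabla\ell$ gives $\int|\nabla\ell|^2v^{mq}=0$.

(b) Write $F_z^{-1}=R\circ\phi$, with $\phi$ the time-one map of
$\nabla\ell$. Then
\[
 0=\int(\ell\circ R^{-1})(F_z^\sharp v)^{mq}-\int\ell v^{mq}
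  =\int(\ell\circ\phi-\ell)v^{mq}.
\]
Unless $\ell=0$, the last integrand is positive except at two points.
Thus $F_z$ is a rotation.
\end{proof}

\subsection{Reduction with the coefficient as parameter}

The space $\Ecal=\ker(D_g-\frac m2)$ has complex dimension $N$ and
consists of the Killing spinors with
$\nabla_V\ga=-\frac12V\cdot\ga$ \cite[Section~2.1]{Ginoux}. Clifford
multiplication is skew-adjoint, so $\rp{\ga}{\ga'}$ is constant on $S^m$
for $\ga,\ga'\in\Ecal$. Put
\[
 \Sph=\{\ga\in\Ecal:|\ga|=1\},\qquad
 \Ecal_\ga=T_\ga\Sph=\{\zeta\in\Ecal:\rp{\zeta}{\ga}=0\},\qquad
 Q=\Sph/\G.
\]
Then $Q$ is $\mathbb{CP}^{n-1}$ or $\mathbb{HP}^{n-1}$, and it carries a
class $w$ of degree $2$ or $4$ with $w^{n-1}\neq0$. With
$A=(m/2)^{(m-2)/2}$ and $B=(m-2)A/\sqrt2$, each pair $(A,B\ga)$,
$\ga\in\Sph$, solves \eqref{system} for $\eps=0$. Moreover,
\[
 A^qB^2=C_m,\qquad J_0(A,B\ga)=\Phi_0:=\frac{C_m\omega_m}{2(m-2)}.
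\]

Fix $p\in(m,2m)$ and let
$X=W^{2,p}(S^m)\times W^{1,p}(\Sigma S^m)\subset C^0\times C^0$. Given
$b\in L^p(S^m)$ and $\ga\in\Sph$, we look for $(v,\psi)\in X$ and
multipliers $\ell\in\Hcal$, $\zeta\in\Ecal_\ga$ such that
\begin{equation}\label{constrained}
 \left\{\begin{aligned}
 &L_gv-\tfrac q2(1+b)v^{q-1}|\psi|^2=\ell v^{mq-1},
   &\qquad& v^{mq}\perp\Hcal,\\
 &D_g\psi-(1+b)v^q\psi=\zeta, &&\psi\perp\Ecal_\ga.
 \end{aligned}\right.
\end{equation}
Orthogonality refers to the real $L^2$ product.

\begin{proposition}\label{ift}
There is a ball $\Bcal$ about $0$ in $L^p(S^m)$ such that, for
$(b,\ga)\in\Bcal\times\Sph$, problem \eqref{constrained} has a unique
solution near $(A,B\ga,0,0)$. It is smooth in $(b,\ga)$, is
$\G$-equivariant, and satisfies
\begin{equation}\label{close}
 \|(v,\psi)-(A,B\ga)\|_X\leq C\|b\|_{L^p}.
\end{equation}
\end{proposition}

\begin{proof}
Write the two constraints using orthogonal projections. Then
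\eqref{constrained} is the vanishing of a map from
$X\times\Hcal\times\Ecal_\ga$ to
$L^p\times L^p\times\Hcal\times\Ecal_\ga$, defined where $\min v>0$. In
local trivializations of $T\Sph$ this map is smooth in all variables,
including $b$ and $\ga$. For $b=0$, its derivative at $(A,B\ga,0,0)$ is
a compact perturbation of the isomorphism $\diag(L_g,D_g,\Id,\Id)$. It
suffices to show that this derivative is injective. The implicit
function theorem and the compactness of $\Sph$ then give the solution
and \eqref{close}, and uniqueness gives equivariance.

Write an element of the kernel as $(As,B\eta,A^{2-mq}\ell,B\zeta)$ and
put $r=\rp{\eta}{\ga}$. Then $s\perp\Hcal$, $\eta\perp\Ecal_\ga$, and
\begin{equation}\label{linear}
 -\Delta_gs+\frac{m(m-3)}2s-\frac{m(m-2)}2r=\ell,\qquad
 \Big(D_g-\frac m2\Big)\eta-\frac m{m-2}s\ga=\zeta.
\end{equation}
Testing the second equation with $\zeta$ gives $\zeta=0$. Now let $Y$ be
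a spherical harmonic with $-\Delta_gY=\mu Y$ and $\mu\neq m$. The
Killing equation and the Clifford identity
$\sum_je_j\cdot V\cdot e_j=(m-2)V$ give
\[
 \Big(D_g-\frac m2\Big)(Y\ga)=\nabla Y\cdot\ga,\qquad
 \Big(D_g-\frac m2\Big)(\nabla Y\cdot\ga)
 =\mu Y\ga-(m-1)\nabla Y\cdot\ga.
\]
Test the first equation of \eqref{linear} with $Y$ and the second with
$(m-1)Y\ga+\nabla Y\cdot\ga$. Since $\rp{\ga}{\nabla Y\cdot\ga}=0$, we
obtain
\[
 \Big(\mu+\frac{m(m-3)}2\Big)\int sY=\frac{m(m-2)}2\int rY,\qquad
 \mu\int rY=\frac{m(m-1)}{m-2}\int sY.
\]
Eliminating $\int rY$ leaves
\begin{equation}\label{factor}
 (\mu-m)\Big(\mu+\frac{m(m-1)}2\Big)\int sY=0.
\end{equation}
As $s\perp\Hcal$, it follows that $s=0$. Hence $\eta\in\Ecal$, and
$\eta\perp\Ecal_\ga$ forces $\eta=r\ga$ with $r$ constant. The first
equation of \eqref{linear} now gives $r=0$ and $\ell=0$.
\end{proof}

The second constraint means that $\psi=\tau\ga+\psi^\perp$ with
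$\tau\in\R$ and $\psi^\perp\perp\Ecal$. By \eqref{close} we may shrink
$\Bcal$ so that $v$, $|\psi|$ and $\tau$ are positive. Define the smooth
maps
\[
 \Phi(b,\ga)=J_b(v,\psi)\in\R,\qquad W(b,\ga)=v^q|\psi|^2\in C^0(S^m).
\]
When $(b,\ga)$ varies, the constraints give
$\int\ell v^{mq-1}\dot v=0$ and
$\int\rp{\zeta}{\dot\psi}=\tau\int\rp{\zeta}{\dot\ga}$. Hence, by
\eqref{constrained},
\begin{equation}\label{dPhi}
 d\Phi[\dot b,\dot\ga]=-\frac12\int\dot b\,W+\tau\int\rp{\zeta}{\dot\ga}.
\end{equation}

\subsection{The reduced functional}

Let $k\in C^2(S^m,\R)$ and $k_z=k\circ F_z$. The map $z\mapsto k_z$ is
$C^2$ with values in $C^0(S^m)$. Since $\|k_z\|_\infty=\|k\|_\infty$, we
can take $\eps\neq0$ so small that $\eps k_z\in\Bcal$ for all
$z\in\Pcal$. Integrating \eqref{dPhi} along the segment from $0$ to
$\eps k_z$ gives
\begin{equation}\label{reduced}
 \Phi(\eps k_z,\ga)=\Phi_0-\frac{C_m}2\,\eps f_\eps(z,\ga),\qquad
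 f_\eps(z,\ga)=\frac1{C_m}\int_0^1\!\!\int k_z\,W(t\eps k_z,\ga)\dd\,dt.
\end{equation}
By equivariance, $f_\eps$ is a $C^2$ function on $\Pcal\times Q$. As $W$
is smooth and $W(0,\ga)=C_m$,
\begin{equation}\label{limit}
 f_\eps\longrightarrow T_k\quad\text{in }C^1_{\rm loc}(\Pcal\times Q)
 \text{ as }\eps\to0,\qquad\text{where }T_k(z)=\int k_z.
\end{equation}

\begin{proposition}\label{natural}
Let $(z,[\ga])$ be a critical point of $f_\eps$, and let $(v,\psi)$
solve \eqref{constrained} with $b=\eps k_z$ as in
Proposition~\ref{ift}. Then $(F_z^{-1})^\sharp(v,\psi)$ is a classical
solution of \eqref{system}. It satisfies \eqref{conclusions} and has
energy $\Phi(\eps k_z,\ga)$. Distinct critical points in $\Pcal\times Q$
give distinct $\G$-orbits.
\end{proposition}

\begin{proof}
By \eqref{dPhi}, criticality in $\ga$ gives $\zeta=0$. Let
$V\in\mathfrak a$ have flow $\phi_t$. The maps $F_z\circ\phi_t$ stay in
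the group $\{F_z\}$, so criticality in $z$ gives $\int V(b)W=0$.

Since $b\in C^2$, Schauder theory applied to \eqref{constrained} shows
that $v$ and $\psi$ are $C^2$. The curve
$(v_t,\psi_t)=\phi_t^\sharp(v,\psi)$ is thus differentiable in the $C^1$
norm. By \eqref{covariance} and \eqref{constrained},
\[
 0=\frac d{dt}\Big|_{0}J_{b\circ\phi_t}(v_t,\psi_t)
 =-\frac12\int V(b)W+\frac1{mq}\frac d{dt}\Big|_{0}\int\ell v_t^{mq}
 =-\frac1{mq}\int V(\ell)v^{mq}.
\]
Lemma~\ref{balanced}(a) gives $\ell=0$. So $(v,\psi)$ is a critical
point of $J_b$, and \eqref{covariance} turns it into a solution of
\eqref{system} with the same energy. Positivity is preserved. The
integral in \eqref{conclusions} equals $\int(1+b)W$, which is
$C_m\omega_m+O(|\eps|)$ by \eqref{close}.

Suppose that $(z',[\ga'])$, with fields $(v',\psi')$, gives the same
orbit. Then $v'=(F_z^{-1}\circ F_{z'})^\sharp v$, so $z'=z$ by
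Lemma~\ref{balanced}(b). Hence $\psi'\in\G\psi$, and projecting onto
$\Ecal$ gives $[\ga']=[\ga]$.
\end{proof}

\section{The first-order perturbation term and the main result}\label{sec:main}

Let $M=(\R\times\R^m)\cup\{\infty\}\cong S^{m+1}$, with the inversion
$z^*=z/|z|^2$ as chart at $\infty$. We identify $S^m$ with the equator
$\{\lambda=0\}\cup\{\infty\}$ and put $U=M\setminus S^m$.

\begin{lemma}\label{double}
For $k\in\Kcal$, the function $T_k$ extends to $T\in C^2(M)$, even in
$\lambda$, smooth on $U$, and equal to $\omega_mk$ on $S^m$. The
critical points of $T$ on $S^m$ are nondegenerate and satisfy
\eqref{defect}.
\end{lemma}

\begin{proof}
Let $a$ be $k$ in stereographic coordinates, and let
$\rho(y)=2^m(1+|y|^2)^{-m}$ be the volume density. The formula
\[
 T(\lambda,\xi)=\int_{\R^m}a(\lambda y+\xi)\rho(y)\,dy,\qquad\lambda\in\R,
\]
extends $T_k$ evenly. It defines a $C^2$ function, because $a$ has
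bounded derivatives up to order two and $|y|^2\rho$ is integrable for
$m\geq3$. For $\lambda\neq0$ it can be written as
\begin{equation}\label{poisson}
 T(z)=\int_{\R^m}a(y)\Big(\frac{2|\lambda|}{|z-(0,y)|^2}\Big)^m dy,
\end{equation}
so $T$ is smooth on $U$. The identity $|z^*-y^*|=|z-y|/(|z||y|)$ and the
Jacobian $|y|^{-2m}$ of $y\mapsto y^*$ show that $T(z^*)$ is given by
\eqref{poisson} with $a(y^*)$ in place of $a(y)$. But $a(y^*)$ is $k$ in
the opposite stereographic chart. Thus $T$ has the same form in both
charts of $M$. In particular $T\in C^2(M)$, and the following
computation also covers $\infty$.

On $\{\lambda=0\}$ we have, with $c=\int_{\R^m}y_1^2\rho\,dy>0$,
\[
 T=\omega_ma,\qquad\partial_\lambda T=0,\qquad
 \nabla^2T=\diag\big(c\,\Delta a,\ \omega_m\nabla^2a\big).
\]
So the critical points of $T$ on the equator are those of $k$. At such a
point $x$, the numbers $\Delta a$ and $\Delta_gk$ have the same sign. By
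(K1), $x$ is nondegenerate for $T$, with index $\ind(k,x)$ if
$\Delta_gk(x)>0$ and $\ind(k,x)+1$ otherwise. The left side of
\eqref{defect} is therefore $\chi(S^m)-2S(k)$. The right side is
$\chi(S^{m+1})=\chi(S^m)-2(-1)^m$. They differ by (K2).
\end{proof}

\begin{corollary}\label{stable}
For $k\in\Kcal$, the conclusion of Lemma~\ref{finite} holds with
$(\Pcal,T_k)$ in place of $(U,T)$.
\end{corollary}

\begin{proof}
Apply Lemmas~\ref{finite} and~\ref{double} to the even extension of $f$
to $U\times Q$, and replace $K$ by its image under
$(\lambda,\xi)\mapsto(|\lambda|,\xi)$. This map is two-to-one and
preserves critical points and their values, so it preserves both
alternatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{limit} and Corollary~\ref{stable}, for small $\eps\neq0$ the
function $f_\eps$ has infinitely many critical points in $\Pcal\times Q$,
or $n$ critical points with distinct values. Proposition~\ref{natural}
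turns them into distinct $\G$-orbits of solutions satisfying
\eqref{conclusions}. By \eqref{reduced}, distinct values of $f_\eps$
give distinct energies.
\end{proof}

\section{Separated potentials and noncompactness}\label{sec:further}

Both proofs use translated potentials, as in \cite{IX,ISX,XXY}. Since
\eqref{reduced} holds on all of $\Pcal$ for one range of $\eps$, no
further reduction is required.

\begin{proof}[Proof of Theorem~\ref{separated}]
Let $K_i,I_i,\delta_i$ be given by Corollary~\ref{stable} for $k_i$. We
have
\[
 T_k(\lambda,\xi+\xi_i)=T_{k_i}(\lambda,\xi)
 +\sum_{j\neq i}T_{k_j}(\lambda,\xi+\xi_i-\xi_j).
\]
Each $T_{k_j}$ is $C^1$ at $\infty\in M$. As the separation grows, the
last sum therefore tends in $C^1(K_i)$ to the constant
$c_i=\omega_m\sum_{j\neq i}k_j(p_0)$, and the sets $K_i+(0,\xi_i)$ become
disjoint. Fix a large separation, and then take $\eps$ small. By
\eqref{limit}, the corollary applies to
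$f_\eps(\lambda,\xi+\xi_i,\ga)-c_i$ for each $i$.
Proposition~\ref{natural} gives the $l$ families.

If $k_i=t_ih$, we may take $(K_i,I_i,\delta_i)=(K,t_iI,t_i\delta)$, where
$K,I,\delta$ belong to $h$. Up to a constant independent of $i$, the
values of $f_\eps$ on the $i$-th family lie in $t_i(I-\omega_mh(p_0))$.
The set $T_h(\Crit T_h)$ is compact and lies strictly above
$\omega_m\min h=\omega_mh(p_0)$. Since $I$ meets this set, the $l$
intervals are disjoint if $I$ was chosen short enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noncompact}]
Let $h=\sum_{j=1}^{m+1}\mu_jx_j^2$, where the $\mu_j>0$ are distinct and
none equals their mean. Its critical points are $\pm e_j$, with Hessian
eigenvalues $2(\mu_i-\mu_j)$, $i\neq j$. So (K1) holds, and (K2) holds
because $S(h)$ is even. Let $K,\delta$ be given by
Corollary~\ref{stable}. By dominated convergence in \eqref{poisson}, we
can cut $h$ off near $p_0$ to obtain a nonzero $h_0\geq0$ in
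$C_c^\infty(\R^m)$ with $\|T_{h_0}-T_h\|_{C^1(K)}<\delta$. Put
\[
 \xi_j=4^je_1,\qquad a_j=|\xi_j|^{-9/2},\qquad
 k=\sum_{j\geq1}a_jh_0(\cdot-\xi_j).
\]
The chain rule in the chart $y^*$ gives
$\|h_0(\cdot-\xi_j)\|_{C^2(S^m)}=O(|\xi_j|^4)$. Hence the series
converges in $C^2(S^m)$, and $k$ vanishes at $p_0$ with its first two
derivatives. Fix any $\eps\neq0$ with $\eps k_z\in\Bcal$ for all $z$.

Let $k^i=a_i^{-1}k(\cdot+\xi_i)$. For $z\in K$ and large $d\in\R^m$, the
function $y\mapsto h_0(\lambda y+\xi+d)$ is supported in a ball of
bounded radius on which $|y|$ is comparable to $|d|$. There its first
$z$-derivatives are $O(|d|)$ and $\rho=O(|d|^{-2m})$. Its norm in
$C^1(K;L^s(S^m))$ is thus $O(|d|^{1-2m/s})$. Now
$|\xi_i-\xi_j|\geq\frac34|\xi_i|$ for $j\neq i$, while $m\geq3$ and
$p<2m$. Summing over $j\neq i$ gives
\[
 \|k^i_z-(h_0)_z\|_{C^1(K;L^1)}\leq C|\xi_i|^{\frac{11}2-2m}\to0,\qquad
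 \|a_ik^i_z\|_{C^1(K;L^p)}\leq Ca_i+C|\xi_i|^{1-\frac{2m}p}\to0.
\]
By \eqref{reduced} and the smoothness of $W:\Bcal\times\Sph\to C^0(S^m)$,
\[
 a_i^{-1}f_\eps(\lambda,\xi+\xi_i,\ga)
 =\frac1{C_m}\int_0^1\!\!\int k^i_z\,W(t\eps a_ik^i_z,\ga)\dd\,dt
 \longrightarrow T_{h_0}\quad\text{in }C^1(K\times Q).
\]
For large $i$, Corollary~\ref{stable} therefore gives a critical point
$(z_i,[\ga_i])$ of $f_\eps$ with $z_i\in K+(0,\xi_i)$. Let
$(v_i,\psi_i)$ be the corresponding solution. The coefficients
$b_i=\eps k_{z_i}$ tend to zero in $L^p$, so \eqref{close} gives,
uniformly on $S^m$,
\[
 v_i=(A+o(1))\kappa_{z_i}^{(m-2)/2},\qquad
 |\psi_i|=(B+o(1))\kappa_{z_i}^{(m-1)/2},\qquad
 \kappa_z(y)=\frac{\lambda(1+|y|^2)}{\lambda^2+|y-\xi|^2}.
\]
The pointwise assertions follow. The measure in the theorem is the image
of $(1+b_i)W(b_i,\ga_i)\dd$ under $F_{z_i}$. This density tends to $C_m$
in $L^1$, and $F_{z_i}\to p_0$ pointwise, so the limit is
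$C_m\omega_m\delta_{p_0}$.

The quantities $\int vL_gv$ and $\|D_g\psi\|_{L^{2m/(m+1)}}$ are
conformally invariant and control the $H^1\times H^{1/2}$ norm. By
\eqref{close} the sequence is bounded in that space, and its weak limit
is its pointwise limit, zero. No subsequence converges strongly, because
$\int v_iL_gv_i\to2\Phi_0>0$. Finally, the energies $\Phi(b_i,\ga_i)$
tend to $\Phi_0$. They differ from $\Phi_0$ because $f_\eps>0$, so they
take infinitely many values.
\end{proof}

\section*{AI Declaration Statement}
This note, including its proofs, was produced by an AI system.

\end{document}
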